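# A complete list of Hamiltonian structures of the Kupershmidt hydrodynamic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavlov showed that the Kupershmidt hydrodynamic chain has infinitely many local Hamiltonian structures of first order. We find all of its Hamiltonian structures, local or weakly nonlocal and of any order, for every value of the parameter $\beta$. For generic $\beta$ they have first order and are parameterized by one Laurent series. Structures of higher order exist exactly when $6/\beta$ is an integer not exceeding $3$. They are given by a trigonometric solution of the Yang–Baxter equation.

*keywords*: hydrodynamic chain, Hamiltonian structure, weakly nonlocal operator, Yang–Baxter equation.

## 1. Introduction

The Kupershmidt hydrodynamic chain
$$B^k_t=B^{k+1}_x+\alpha B^0B^k_x+kB^kB^0_x,\qquad \alpha=1/\beta,\qquad k=0,1,2,\dots\tag{1}$$
appeared, with its first Hamiltonian structure, in [10]. Its second parameter $\gamma$ can be removed by a change of moments [13]. We allow any $\alpha\in\mathbb C$, including $\beta=\infty$.

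The main result of Pavlov [13] is a series of local first order structures labelled by $L\geqslant0$. That paper also gives a structure of constant curvature and announces nonlocal structures for all $L<0$. For integer $\alpha$, first order brackets also follow from the $R$-matrix construction of Li [11] and Dirac reduction (see [1]). Nonlocal first order brackets depending on arbitrary functions are known for reductions of the Benney and Toda hierarchies [8], [2]. These works do not decide which other structures exist. Here we determine:

**1**. all skew-symmetric weakly nonlocal operators preserved by (1) (Theorem 1);

**2**. those that satisfy the Jacobi identity, among them structures of higher order for $\beta=2,3,6,\infty$ and $\beta=-6/N$, $N=1,2,\dots$ (Theorem 2);

**3**. their nonlocal terms, their order and their compatibility (Theorem 3).

We use the symbolic method of Gelfand and Dickey (see [14]) and the Yang–Baxter approach of Semenov-Tian-Shansky [15]. Similar trigonometric $r$-matrices occur for difference operators in [7].

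In the second section the linearized chain is written in potential form. The third section states the classification, and the fourth introduces symbols. The fifth, sixth and seventh sections prove Theorem 1, and the eighth proves Theorem 2. The ninth section treats the special values of $\beta$.

## 2. The linearized chain and its potential form

Put $\partial=\partial_x$, $B=B^0$ and $\theta=q\partial_q$. Let $\mathcal A$ be the algebra of polynomials in the $x$-derivatives of the moments whose coefficients are formal power series, each in finitely many moments. It includes coefficients analytic at the origin $B^k=0$. The *degree* counts $x$-derivatives.

For series in descending complex powers of $q$ set
$$\lambda=q+\sum_{k\geqslant0}B^kq^{-k},\qquad \{F,G\}=q^{-\alpha}(\theta F\,G_x-F_x\,\theta G),\qquad D=\{\lambda,\cdot\}.\tag{2}$$
Let $[F]_0$ be the constant term, $\operatorname{res}F=[q^\alpha F]_0$ and $\operatorname{Tr}F=\int\operatorname{res}F\,dx$. Since $\operatorname{Tr}\{F,G\}=0$, the form
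$$\Omega(F_1,F_2,F_3)=\operatorname{Tr}F_1\{F_2,F_3\}$$
is totally antisymmetric.

Put $\rho=q^\alpha/\theta\lambda$, and let $\hat\partial$ be the $x$-derivative at fixed $\lambda$. Then $D=\rho^{-1}\hat\partial$, and $\operatorname{res}F$ is the coefficient of $\lambda^{-1}$ in $\rho F$.

The chain (1) reads $\nabla\lambda=0$, where
$$\nabla=\partial_t-\{H,\cdot\}=\partial_t-(q+\alpha B)\partial+B_x\theta,\qquad H=\frac{q^{\alpha+1}}{\alpha+1}+Bq^\alpha.\tag{3}$$
For $\alpha=-1$ the first term of $H$ is $\ln q$.

We identify a vector $(X^k)$ with $X=\sum X^kq^{-k}$, and a covector with a finite sum $a=q^{-\alpha}\sum a_kq^k$. Their pairing is $\operatorname{Tr}aX$. Let $L=V\partial+W$ be the linearization of (1) and $\mathcal L=\partial_t-L$. Then
$$\mathcal LX=\nabla X-\{X^0q^\alpha,\lambda\},\qquad VX=(q+\alpha B)X-X^0\theta\lambda.\tag{4}$$
A *symmetry* is a solution of $\mathcal LX=0$. An operator $P$ is *preserved* by the chain if
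$$P_t=LP+PL^*.\tag{5}$$

Introduce the spaces
$$\mathfrak g_+=q^\alpha\mathcal A[q],\quad \mathfrak g_-=q^{\alpha-1}\mathcal A[[q^{-1}]],\quad \mathcal M=q^{1-2\alpha}\mathcal A[q],\quad \mathcal M_<=q^{-2\alpha}\mathcal A[[q^{-1}]].$$
The first two are Lie algebras. The space $\mathcal M$ is dual to $\mathfrak g_-$, annihilates $\mathfrak g_+$, and is preserved by $\mathfrak g_+$ and by $\nabla$. Subscripts $\pm$ denote the projections in $\mathfrak g_+\oplus\mathfrak g_-$, and subscripts $>,<$ those in $\mathcal M\oplus\mathcal M_<$. Define
$$JY=\{Y,\lambda\}\quad(Y\in\mathfrak g_-),\qquad J^*a=(Da)_>.$$

**Lemma 1**: *(a) There are unitriangular coordinates $h^n$ in which (1) is conservative and $J$ is $-\partial$ composed with an invertible triangular matrix of functions.*

*(b) Let $Q$ be a bilinear form on $\mathcal M$. The operator $JQJ^*$ is preserved if and only if*
$$Q(F,G)_t=Q(\nabla F,G)+Q(F,\nabla G).\tag{6}$$

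**Proof**: Invert (2) and write $(q^\alpha-\lambda^\alpha)/\alpha=-\sum h^n\lambda^{\alpha-n-1}$, with $\ln(q/\lambda)$ on the left for $\alpha=0$. Under $\delta\lambda=\{Y,\lambda\}$ the left side varies by $-\rho\,\delta\lambda=\hat\partial Y$. Taking $Y=H$ and $Y\in\mathfrak g_-$ gives (a).

For $Y\in\mathfrak g_-$ one has $(\nabla Y)_+=(JY)^0q^\alpha$. So (4) gives $\mathcal LJY=J(\nabla Y)_-$. Since $J$ is invertible as a pseudodifferential operator, (b) follows.

## 3. The Hamiltonian structures

**Definition 1**: A *weakly nonlocal operator* [12] is
$$P=P_{\rm loc}+\sum_{i,j}C^{ij}X_i\,\partial^{-1}X_j^T.$$
Here $P_{\rm loc}$ is a matrix of differential operators over $\mathcal A$, with no common bound on their orders. The *tail* is a finite sum with constants $C^{ij}$. We also admit formal sums of homogeneous operators of this kind, of degrees $d=-1,0,1,\dots$

**Definition 2**: A *Hamiltonian structure* of the chain is a skew-symmetric operator of this class that satisfies (5) and the Jacobi identity.

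Every Poisson operator for which (1) is Hamiltonian satisfies (5). The Jacobi identity is understood as in [4]; see [3] for equivalent formulations.

Consider the series
$$r=\sum_{j=-1,1,3,\dots}r_j(\lambda)D^j,\qquad r_j\in\lambda^{(j+3)\alpha}\,\mathbb C((\lambda^{-1})),\tag{7}$$
and put
$$Q_r(F,G)=\operatorname{Tr}(F\,rG),\qquad P_r=JQ_rJ^*.$$
The term with index $j$ contributes an operator of degree $j+2$.

Two values of $\beta$ carry one more form. Let $f_0,g_0$ be the lowest coefficients of $F,G\in\mathcal M$, and put
$$E(F,G)=\int f_0\,\partial^{-1}g_0\,dx\quad(\beta=1),\qquad E(F,G)=\int f_0\,\partial g_0\,dx\quad(\beta=2).$$
For other $\beta$ put $E=0$. The operator $P_E=JEJ^*$ is local. For $\beta=1$ its only nonzero entry in the coordinates $h^n$ is $P_E^{00}=-\partial$.

**Theorem 1**: *The skew-symmetric operators preserved by (1) are exactly $P_r+sP_E$, with $r$ as in (7) and $s\in\mathbb C$.*

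**Theorem 2**: *The operator $P_r+sP_E$ satisfies the Jacobi identity if and only if both conditions below hold.*

*(a) If $\beta=2$, then $s=0$.*

*(b) Either $r=0$, or*
$$r=c\coth\frac{cD}{v(\lambda)}=vD^{-1}+\frac{c^2}{3v}D-\frac{c^4}{45v^3}D^3+\dots,\qquad 0\neq v\in\lambda^{2\alpha}\mathbb C((\lambda^{-1})),\tag{8}$$
*where the constant $c$ is arbitrary if $6/\beta\in\{3,2,1,0,-1,\dots\}$, and $c=0$ otherwise.*

We write $P_{v,c}$ for the operator determined by (8).

Let us check that the operators of Theorem 1 have the stated properties. The forms $Q_r$ are skew-symmetric. They satisfy (6) because $\nabla$ commutes with $\lambda$ and $D$. An element $q^\alpha(u+O(q))$ of $\mathfrak g_+$ acts on $f_0$ by $\alpha u\partial-(1-2\alpha)u_x$. Hence $E$ is $\mathfrak g_+$-invariant, and it also satisfies (6).

The terms with $j\geqslant1$ are local. For $j=-1$, the identity $(Da)_>=Da-(Da)_<$ gives
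$$P_{v,0}(a,b)=\operatorname{Tr}vb(Da)_>+\operatorname{Tr}va(Db)_<+\operatorname{Tr}v(Da)_<D^{-1}(Db)_<.\tag{9}$$
The first two terms are local and have the form of Li's bracket [11].

Expand $\rho(Da)_<=\sum_{n\geqslant0}U_n(a)\lambda^{-\alpha-n-1}$. Then $U_n(a)=\operatorname{res}\big((\lambda^{\alpha+n})_+Da\big)$. Up to a total derivative this equals $K_n^Ta$, where
$$K_n=\{(\lambda^{\alpha+n})_+,\lambda\},\qquad K_n^k=(\alpha+n)B^{k+n}_x+\text{nonlinear terms}.$$
Write $v=\sum_{n\leqslant M}v_n\lambda^{2\alpha+n}$ with $v_M\neq0$. The last term of (9) is $\sum v_{n+l+1}\int U_n(a)\partial^{-1}U_l(b)\,dx$. So $P_r$ is weakly nonlocal, with the finite tail
$$\sum_{n,l\geqslant0}v_{n+l+1}K_n\,\partial^{-1}K_l^T.\tag{10}$$

**Remark**: For $\beta\neq-1$ the chain is Hamiltonian with respect to every $P_{v,c}+sP_E$. Let $\chi=-\lambda^{\alpha+1}/((\alpha+1)v)$, and let $b$ be its part in $q^{-\alpha}\mathcal A[q]$. Then $b$ is the gradient of a linear combination of the $\int h^ndx$, and $J^*b=0$. Fix the integration constants in (9) by $D^{-1}(Db)_<=b-\chi$. The resulting flow is $-\{(v\chi)_+,\lambda\}$, which is (1).

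**Remark**: The choice of the origin is no restriction. A substitution $\lambda\to\lambda+c_0+c_1\lambda^{-1}+\dots$ moves any constant state to the origin. It preserves the family (7) and changes (1) only by a multiple of the $x$-translation.

## 4. Symbols

Substitute $B^n=\sum_{i=1}^m\varepsilon_iz_i^ne^{k_ix}$ with $\varepsilon_i^2=0$, and let $\partial^{-1}$ divide an exponential by its wave number. The coefficient of $\varepsilon_1\cdots\varepsilon_m$ in an expression is its $m$-th *symbol*.

* For a vector and $f=\sum f_kz^k$, let $X_m(f)$ be the symbol of $\sum f_kX^k$.
* For an operator, let $P_m(z^jw^l)$ be the symbol of $\int e^{\xi x}P^{jl}e^{\eta x}dx$, where $\xi+\eta+\sum k_i=0$.
* For a form on $\mathcal M$, use the arguments $q^{1-2\alpha+j}e^{\xi x}$ and $q^{1-2\alpha+l}e^{\eta x}$ in the same way.

These maps are extended linearly to test polynomials $\Phi(z,w)$ whose coefficients depend on the parameters. For vectors we put $\eta=0$ and omit $w$. An identity, including the Jacobi identity, holds if and only if it holds for all symbols. In this calculus $D$ and $J^*$ are invertible.

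Put $\omega=\sum k_iz_i$. By (1), $(u_t)_m$ equals $\omega u_m$ plus terms linear in $u_{m-1}$. For $m=2$ these terms are $\Gamma(u_1)$, with $u_1$ taken at wave number $k_1+k_2$ and
$$\Gamma(f)=(\alpha k_1f+k_2zf')(z_1)+(\alpha k_2f+k_1zf')(z_2).$$
Therefore the lowest nonzero symbol $U$ of a symmetry, or of a solution of (5) or (6), satisfies
$$U(\ell\Phi)=0,\qquad \ell=\omega+\xi z+\eta w.\tag{11}$$

**Lemma 2**: *Let $U$ be an $m$-th symbol, homogeneous in the wave numbers.*

*(a) If $m=0$ and $U$ is the symbol of an operator, then (11) says that $U(\Phi)$ depends only on $\Phi(z,z)$.*

*(b) If $m=1$ and $U$ is the symbol of an operator, has polynomial values and satisfies (11), then*
$$U(\Phi)=\sum_{n=0}^Nu_n(\xi,\eta,z_1)\,\Lambda^n\Phi\big|_{z=w=z_1},\qquad\Lambda=\eta\partial_z-\xi\partial_w,\tag{12}$$
*with polynomials $u_n$.*

*(c) Let $m\geqslant2$, and let the values of $U$ be regular at the generic point of $\xi=\eta=0$. Then (11) implies $U=0$. Suppose instead that $U(\ell\Phi)=I(\Phi)$, where $I$ is a finite combination, with polynomial coefficients in the wave numbers, of derivatives of $\Phi$ at points $(z_i,z_j)$. Then $U(\Phi)=I(\Phi/\ell)$.*

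*Parts (b) and (c) also hold on the ideal $(w)$ of test polynomials, with $u_n$ Laurent in $z_1$.*

**Proof**: For $m=0$ we have $\ell=\xi(z-w)$, which gives (a).

For $m=1$ we have $\ell=\xi(z-z_1)+\eta(w-z_1)$. Hence $U((z-z_1)^i(w-z_1)^j)=c_{i+j}\eta^i(-\xi)^j$. Each $c_n$ is a polynomial, because $\xi^nc_n$ and $\eta^nc_n$ are. By homogeneity $c_n=0$ for large $n$, which gives (12). On $(w)$ apply this to $\Psi\mapsto U(w\Psi)$.

For $m\geqslant2$, $\omega$ is a unit of the local ring at the generic point of $\xi=\eta=0$. By (11),
$$U(\Phi)=-\omega^{-1}\big(\xi U(z\Phi)+\eta U(w\Phi)\big).$$
So all values of $U$ lie in every power of the maximal ideal, and they vanish. The $\ell(z_i,z_j)$ are units too, so this argument applies to $U(\Phi)-I(\Phi/\ell)$. This proves the lemma.

We also need the first two symbols of $Q_r$. Under $\delta\lambda=\{Y,\lambda\}$ one has $\delta r=[\operatorname{ad}Y,r]$, so
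$$\delta Q_r(F,G)=-Q_r(\{Y,F\},G)-Q_r(F,\{Y,G\}).\tag{13}$$
At the origin $D=q^{1-\alpha}\partial$. The first symbol corresponds to $Y=-k_1^{-1}\sum_{l\geqslant0}z_1^lq^{\alpha-l-1}e^{k_1x}$. For the monomial $r=\lambda^{(j+3)\alpha+n-j-2}D^j$ we obtain
$$Q_0(\Phi)=\eta^j[z^n\Phi(z,z)]_0,\qquad Q_1(z^pw^{p'})=-z_1^{n+p+p'-1}\Big(\frac{\xi^j+\eta^j}{\xi+\eta}(p\eta-p'\xi)+C\Big).\tag{14}$$
The second formula holds for $n+p+p'\geqslant1$, and $C$ does not depend on $p,p'$.

Thus the monomials with $n\leqslant0$ realize every zeroth symbol allowed by Lemma 2(a). Those with $n\geqslant1$ have $Q_0=0$ and top coefficient $u_1=-z_1^n(\xi^j+\eta^j)/(\xi+\eta)$ in (12). The latter also holds on $(w)$ for $n=0$. In particular, $P_r+sP_E$ determines $r$ and $sE$.

## 5. Symmetries and nonlocal terms

From now on $\Delta=z_2-z_1$.

**Lemma 3**: *A nonzero homogeneous symmetry $X$ has degree $0$ or $1$. In degree $0$, $X=\chi(\lambda)$ with $\chi\in\mathbb C[[\lambda^{-1}]]$. In degree $1$, $X_1(f)=k_1u(z_1)f(z_1)$ with a nonzero polynomial $u$.*

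**Proof**: Let $d$ be the degree. By (4), $\mathcal L\chi(\lambda)=-\alpha\chi(\infty)\lambda_x$. If $d=0$, subtract the $\chi(\lambda)$ that agrees with $X$ at the origin. In all cases we then have $X_0=0$ and $\mathcal LX=\nu\lambda_x$, where $\nu$ is a constant and $\nu=0$ for $d>0$.

The first symbol of this equation gives
$$X_1(f)=-\nu f'(z_1)+k_1^du(z_1)f(z_1)$$
with a polynomial $u$. With $\kappa=k_1+k_2$, the second symbol gives
$$X_2(\ell f)=\Gamma\big((k_1^du(z_1)+k_2^du(z_2)-\kappa^du(z))f\big)-\nu\big(k_2f'(z_1)+k_1f'(z_2)\big).$$
Here $\ell(z_1)=k_2\Delta$ and $\ell(z_2)=-k_1\Delta$. By Lemma 2(c), $X_2(1)$ is the right side at $f=1/\ell$. Its coefficient of $\Delta^{-2}$ is
$$\frac{\kappa^2}{k_1k_2}\Big(z_1u(z_1)\,(k_1^d+k_2^d-\kappa^d)-\nu\Big).$$
Since $X_2(1)$ is a polynomial, $\nu=0$, and $u=0$ unless $d=1$. If $u=0$, then $X=0$ by Lemma 2(c). This proves the lemma.

Condition (5) is homogeneous, so it suffices to prove Theorem 1 in each degree.

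**Lemma 4**: *Let $P\neq0$ be skew-symmetric, preserved and homogeneous of degree $d$. Then $d\geqslant1$. If $d=1$, its tail is built from vectors of degree $1$. If $d\geqslant2$, then $P=JQJ^*$ with $Q$ local.*

**Proof**: Take the $X_i$ homogeneous and linearly independent, and $C^{ij}$ nondegenerate. Put $G=\sum C^{ij}X_iX_j^T$. The nonlocal and local parts of (5) are
$$\sum C^{ij}(\mathcal LX_i\otimes X_j+X_i\otimes\mathcal LX_j)=0,\qquad (P_{\rm loc})_t-LP_{\rm loc}-P_{\rm loc}L^*=VG-GV^T.\tag{15}$$
So $\mathcal L$ preserves the span of the $X_i$. It raises degrees, so the $X_i$ of highest degree are symmetries. By Lemma 3 all $X_i$ have degree at most $1$. This proves the claim for $d=1$, and shows that $P$ is local for $d\geqslant2$.

*Degree $-1$.* Here $P_{\rm loc}=0$ and $X_i=\chi_i(\lambda)$. Write $G$ as a nonzero symmetric series $\gamma(\lambda,\tilde\lambda)$, where $\tilde\lambda=\lambda(\tilde q)$. By (4) and (15),
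$$(q-\tilde q)\gamma(\lambda,\tilde\lambda)=\gamma(\infty,\tilde\lambda)\,\theta\lambda-\gamma(\lambda,\infty)\,\theta\tilde\lambda.$$
Take $\lambda=q+B$ and compare powers of $B$ at fixed $\lambda,\tilde\lambda$. This shows that $\gamma$ is constant. The identity then fails for $B^1\neq0$.

*Degree $0$.* Here $P_{\rm loc}$ is a skew matrix, and (15) gives $VP_{\rm loc}=P_{\rm loc}V^T$. Its lowest Taylor term is therefore a Hankel matrix, hence symmetric. So $P_{\rm loc}=0$ and $VG=GV^T$.

Write $G=\sum(e_iX_i^T+X_ie_i^T)$, where the $e_i$ have degree $0$ and the $X_i$ are independent symmetries of degree $1$. Their polynomials $u_i$ from Lemma 3 are independent. Let $e_i^\circ$ be the Taylor terms of the lowest order that occurs in any $e_i$, evaluated at an arbitrary point and regarded as functionals on $\mathbb C[z]$.

Put $B^n_x=z_1^n$ and $e=\sum u_i(z_1)e_i^\circ$. The lowest term of $VG=GV^T$ gives
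$$e\big((z-z_1)f\big)\,g(z_1)=f(z_1)\,e\big((z-z_1)g\big).$$
Hence $e$ vanishes on multiples of $(z-z_1)^2$. Nonzero functionals supported at distinct points are independent, and the $e_i^\circ$ span a finite-dimensional space. So $e=0$ for all but finitely many $z_1$. Then all $e_i^\circ=0$, a contradiction.

*Degree $d\geqslant2$.* In the coordinates $h^n$ the operator $L^*$ annihilates constant covectors. By (5), $P$ maps them to symmetries of degree $d$, which vanish. So each entry has the form $P^{jk}=A\partial$. Skew-symmetry gives $\partial(A^*1)=0$, and $A^*1$ has positive degree, so $A^*1=0$. Thus $P^{jk}=\partial\tilde Q^{jk}\partial$ with $\tilde Q^{jk}$ local (compare [5]). Lemma 1(a) completes the proof.

## 6. Operators of first order

Let $d=1$. The tail contributes only to symbols with $m\geqslant2$. Its denominators are $\xi+\sum_{i\in I}k_i$ with $I$ proper and nonempty, so Lemma 2(c) applies.

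At the origin $J^*$ is multiplication by the wave number. By (14) we can subtract some $P_{v,0}$ so that $P_0=0$. Lemma 2(b) and skew-symmetry then give
$$P_1(\Phi)=\big(\varphi(z_1)\Lambda+\psi(z_1)(\xi-\eta)\big)\Phi\big|_{z=w=z_1}$$
with polynomials $\varphi,\psi$. We claim that
$$z\psi=(1-\alpha)\varphi-z\varphi'.\tag{16}$$

By (4), the part of $L^*$ linear in the $j$-th exponential sends $fe^{\xi x}$ to $(A_jf)e^{(\xi+k_j)x}$, where
$$A_jf=k_jzf'-\alpha(\xi+k_j)f+\big(\alpha k_jf-(\xi+k_j)zf'\big)(z_j).$$
In the second argument the same formula holds with $\eta,w$ in place of $\xi,z$. Let superscripts show the arguments $\xi,\eta,z_1$ of $P_1$, and let $(i,j)$ run over $(1,2),(2,1)$. The second symbol of (5) is
$$P_2(\ell\Phi)=-\Gamma(P_1(\Phi))+\sum_{(i,j)}\Big(P_1^{\xi+k_j,\eta,z_i}(A_j^z\Phi)+P_1^{\xi,\eta+k_j,z_i}(A_j^w\Phi)\Big).$$

Put $\Phi=1/\ell$ and $\sigma=\xi+k_2=-\eta-k_1$. At the points $(z_1,z_1)$, $(z_2,z_2)$, $(z_1,z_2)$, $(z_2,z_1)$ the values of $\ell$ are $k_2\Delta$, $-k_1\Delta$, $(\eta+k_2)\Delta$, $\sigma\Delta$. Only the last point produces a pole at $\sigma=0$. With $\varphi_i=\varphi(z_i)$ and $\psi_i=\psi(z_i)$, its contribution is
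$$\Big[(\alpha k_2-\sigma z_2\partial_z)\big((\sigma-\eta)\psi_1-\sigma\varphi_1\partial_w\big)+(\alpha k_1+\sigma z_1\partial_w)\big((\xi+\sigma)\psi_2-\sigma\varphi_2\partial_z\big)\Big]\frac1\ell.$$
The residue at $\sigma=0$ equals
$$\xi\eta\left[\frac{2(z_2\varphi_1-z_1\varphi_2)}{\Delta^3}-\frac{\alpha(\varphi_1+\varphi_2)+z_2\psi_1+z_1\psi_2}{\Delta^2}+\frac{\alpha(\psi_1-\psi_2)}{\Delta}\right].$$
It must be a polynomial in $z_1,z_2$. The vanishing of its double pole is (16).

By (14), the operator with $v=\lambda^{2\alpha+n-1}$, $n\geqslant1$, has $P_0=0$ and $\varphi=-z^n$. Subtracting such operators makes $\varphi$ constant. Then (16) gives $(1-\alpha)\varphi=0$.

For $\alpha=1$ the remaining constant is removed by a multiple of $P_{\lambda,0}-P_E$, which has $P_0=0$ and $\varphi=-1$. Now $\varphi=\psi=0$, and $P=0$ by Lemma 2(c). Theorem 1 holds in degree $1$.

## 7. Operators of higher order

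It remains to find the local skew forms $Q$ of degree $d\geqslant0$ that satisfy (6).

**Lemma 5**: *Suppose $Q_0=0$ on $(w)$. Then either $Q=0$ on $(w)$, or $d$ is odd and the expansion (12) of $Q_1$ on $(w)$ has $N=1$ and*
$$u_1=y(z_1)\frac{\xi^d+\eta^d}{\xi+\eta}$$
*for a nonzero Laurent polynomial $y$.*

**Proof**: If $Q_1=0$ on $(w)$, use Lemma 2(c). Otherwise let $u=u_N\neq0$; we suppress its argument $z_i$. Skew-symmetry gives $u(\eta,\xi)=(-1)^{N+1}u(\xi,\eta)$. The second symbol of (6) is
$$\begin{aligned}Q_2(\ell\Phi)=-\Gamma(Q_1(\Phi))+\sum_{(i,j)}\Big(&Q_1^{\xi+k_j,\eta,z_i}\big((k_j(z\partial_z+1-2\alpha)-\alpha\xi)\Phi\big)\\+\,&Q_1^{\xi,\eta+k_j,z_i}\big((k_j(w\partial_w+1-2\alpha)-\alpha\eta)\Phi\big)\Big).\end{aligned}$$
The right side is a sum of two differential operators of order $N+1$, evaluated at the points $(z_i,z_i)$. Their principal parts are
$$z_ik_j\Big[u(\xi+k_j,\eta)(\Lambda-k_j\partial_w)^N\partial_z+u(\xi,\eta+k_j)(\Lambda+k_j\partial_z)^N\partial_w-u(\xi,\eta)\Lambda^N(\partial_z+\partial_w)\Big].\tag{17}$$

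By Lemma 2(c), the polynomials $Q_2(w)$ and $Q_2(w(z-w))$ are obtained by applying the right side to $w/\ell$ and $w(z-w)/\ell$. The highest possible poles are $\Delta^{-N-2}$ and $\Delta^{-N-1}$. They come only from (17), with the factor $w$ undifferentiated, and they must vanish.

Let $N\geqslant1$. Since $\Lambda\ell=0$, the first of these conditions is
$$\pi(k_2)+(-1)^N\pi(k_1)=0,\qquad \pi(k)=\frac{\xi(-\eta)^Nu(\xi+k,\eta)+\eta\xi^Nu(\xi,\eta+k)}{k}.$$
Its residue at $k_2=0$ gives $\xi(-\eta)^N+\eta\xi^N=0$, so $N=1$.

Put
$$\mu(k)=\frac{u(\xi,\eta+k)-u(\xi+k,\eta)}{k},\qquad \nu(k)=\frac{\xi u(\xi+k,\eta)+\eta u(\xi,\eta+k)-(\xi+\eta)u(\xi,\eta)}{k}.$$
On the diagonal, the derivatives $\partial_z^2$, $\partial_z\partial_w$, $\partial_w^2$ of $(z-w)/\ell$ are $-2\xi/\ell^2$, $(\xi-\eta)/\ell^2$, $2\eta/\ell^2$. So the two conditions become
$$N=1:\qquad\mu(k_1)=\mu(k_2),\qquad\nu(k_1)+\nu(k_2)=(\eta-\xi)\mu(k_2);\tag{18}$$
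$$N=0:\qquad\nu(k_1)+\nu(k_2)=0,\qquad k_1\mu(k_1)=k_2\mu(k_2).\tag{19}$$

Let $N=1$. Set $\eta=0$ in the second equation of (18) and solve for $u(\xi,k_2)$. The result is
$$u(\xi,k)=\frac{\xi u(\xi,0)+k\,u(-k,0)}{\xi+k}.$$
Since $u$ is symmetric and homogeneous of degree $d-1$, this is the stated form.

Let $N=0$. Then $u$ is antisymmetric, so $d\geqslant1$. Write $u(\xi,0)=y\xi^d$. The first equation of (19) at $\eta=0$, $k_1=k_2=-1$ gives $y(1-2^d)=0$, so $y=0$. The second equation at $\eta=0$ then gives $u(\xi,k_1)=u(\xi,k_2)$.

Thus $u$, as a function of the triple $(\xi,\eta,-\xi-\eta)$, is odd under one transposition and even under another. Transpositions are conjugate, so $u=0$, a contradiction. This proves the lemma.

**End of the proof of Theorem 1**: If $d$ is even, then $Q_0=0$ by Lemma 2(a) and skew-symmetry. So $Q=0$ on $(w)$ by Lemma 5.

If $d$ is odd, subtract the monomials (14) with $j=d$ and $n\leqslant0$ to make $Q_0=0$. Then (12) holds for all test polynomials, so $y$ is a polynomial. Subtract the monomials with $n\geqslant0$ that cancel $y$. The zeroth symbol still vanishes on $(w)$, so Lemma 5 gives $Q=0$ on $(w)$.

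By skew-symmetry, what remains has the form $Q(F,G)=\int f_0Ag_0\,dx$ with a scalar operator $A$. Equation (6) becomes
$$A_t=S^*A+AS,\qquad S=-\alpha B\partial+(1-2\alpha)B_x.$$
If $B^n$ were the highest moment occurring in $A$, then $B^{n+1}$ would occur only on the left. So $A$ is a multiple of $\partial^d$. If $A\neq0$, then $d$ is odd and, with $k=-\xi-\eta$,
$$\eta^d\big((1-2\alpha)k-\alpha\xi\big)=\xi^d\big((1-2\alpha)k-\alpha\eta\big).$$
Setting $\eta=0$ gives $\alpha=1/2$, and then $d=1$. So $Q$ is a multiple of $E$ for $\beta=2$. Theorem 1 is proved.

## 8. The Jacobi identity

Write $E(F,G)=\operatorname{Tr}(F\,eG)$, where $eG=q^{\alpha-1}\partial^{\mp1}g_0$ for $\beta=1,2$ respectively, and $e=0$ otherwise. Take three linear functionals with gradients $a_i$, and put
$$F_i=J^*a_i,\qquad R_i=rF_i,\qquad Y_i=(R_i)_-+s\,eF_i.$$
The Hamiltonian fields are $\delta_i\lambda=\{Y_i,\lambda\}$.

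**Lemma 6**: *The Jacobiator of $P_r+sP_E$ equals $s^2\tau-T$, where*
$$T=\sum_{\rm cyc}\operatorname{Tr}F_1\{rF_2,rF_3\},\qquad\tau=\sum_{\rm cyc}\operatorname{Tr}F_1\{eF_2,eF_3\}.\tag{20}$$

**Proof**: By (13), $\delta_3$ applied to the bracket of the first two functionals is
$$\operatorname{Tr}\big(Y_2\,\delta_3F_1-Y_1\,\delta_3F_2+F_1\{Y_3,R_2\}+F_2\{R_1,Y_3\}\big).$$
Since $\operatorname{Tr}Y_2\,\delta_3F_1=\operatorname{Tr}a_1\{Y_2,\{Y_3,\lambda\}\}$, we have
$$\operatorname{Tr}(Y_2\,\delta_3F_1-Y_3\,\delta_2F_1)=\operatorname{Tr}F_1\{Y_2,Y_3\}.$$
The cyclic sum is therefore
$$\sum_{\rm cyc}\operatorname{Tr}F_1\big(\{Y_2-R_2,Y_3-R_3\}-\{R_2,R_3\}\big).$$
Now $Y_i-R_i=s\,eF_i-(R_i)_+$. The terms $\{(R_2)_+,(R_3)_+\}$ drop out because $\mathcal M$ annihilates $\mathfrak g_+$. The mixed terms containing $Z=(R_1)_+$ add up to
$$-sE(\{Z,F_2\},F_3)-sE(F_2,\{Z,F_3\}),$$
which vanishes by the $\mathfrak g_+$-invariance of $E$. This proves the lemma.

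Since $J^*$ is invertible on symbols, the Jacobi identity means that $T=s^2\tau$ on $\mathcal M$. The form $\tau$ vanishes on $q\mathcal M$. It is identically zero for $\beta=1$, where $eF$ does not depend on $q$. For $\beta=2$ it is nonzero, because
$$\tau(qf,g,h)=\tfrac12\int f(g_{xx}h_x-g_xh_{xx})\,dx.$$

**Lemma 7**: *If $T$ vanishes on $q\mathcal M$, then $r=0$ or $r$ has the form (8), with $c=0$ when $6\alpha\notin\mathbb Z$. For such $r$ one has $T=-c^2\Omega$.*

**Proof**: Let $r(\lambda,\kappa)$ be the series (7) with $D$ replaced by a variable $\kappa$. Put
$$R^{(i)}=r(q,q^{1-\alpha}\xi_i),\qquad S=R^{(1)}R^{(2)}+R^{(2)}R^{(3)}+R^{(3)}R^{(1)}.$$
We work with each homogeneous component in $\xi$ separately.

Take $F_i=q^{n_i}e^{\xi_ix}$ with $n_i\in-2\alpha+\mathbb Z$, $\sum\xi_i=0$ and $\sum n_i=\sigma$. The three expressions $n_i\xi_{i+1}-n_{i+1}\xi_i$ differ from each other by multiples of $\sigma$. So at the origin
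$$T_0=S_\sigma(\xi)(n_2\xi_3-n_3\xi_2)+Z_\sigma(\xi),\qquad S_\sigma=[q^\sigma S]_0.\tag{21}$$
Here $Z_\sigma$ has at most simple poles on $\xi_i=0$.

*Step 1: $S$ does not depend on $\xi$.* The form $T$ obeys the rule (13). Take $Y=q^{n_0}e^{kx}\in\mathfrak g_-$ and now let $k+\sum\xi_i=0$. The hypothesis gives
$$\sum_{i=1}^3(n_0\xi_i-n_ik)\,T_0\big|_{n_i\to n_i+n_0-\alpha,\ \xi_i\to\xi_i+k}=0.$$
Fix $\sigma=n_0+n_1+n_2+n_3-\alpha$. The equation holds for all large $n_1,n_2,n_3$, so it is a polynomial identity in them. Its coefficient of $n_3^2$ gives
$$S_\sigma(\xi_1+k,\xi_2,\xi_3)=S_\sigma(\xi_1,\xi_2+k,\xi_3).$$
So $S_\sigma$ depends only on its third argument. Being symmetric, it is constant. Hence $S=S(q)$.

*Step 2: $S$ is constant.* Compare the component of $T$ of degree $1$ with
$$\Omega_S=\tfrac13\sum_{\rm cyc}\operatorname{Tr}S(\lambda)F_1\{F_2,F_3\}.$$
For fixed $\sigma$, (21) shows that their difference at the origin is an antisymmetric function of $\xi$ alone. Multiplied by $\xi_1\xi_2\xi_3$, it becomes an antisymmetric polynomial of degree $4$ on the plane $\sum\xi_i=0$. Such a polynomial is zero: its quotient by the Vandermonde determinant is symmetric and linear.

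Both forms obey (13), so their first symbols also agree. The first symbol of $\Omega_S$ is
$$\tfrac13\,(q^{n_1+n_2+n_3}S')_{\geqslant0}\big|_{q=z_1}\sum_{\rm cyc}(n_2\xi_3-n_3\xi_2),$$
where the subscript denotes the polynomial part. It vanishes for all large $n_i$, so $S'=0$.

*Step 3: solving for $r$.* Write $S=-c^2$. Since $S\in q^{6\alpha}\mathbb C((q^{-1}))$, we have $c=0$ unless $6\alpha\in\mathbb Z$. We have shown that
$$r(\kappa_1)r(\kappa_2)+r(\kappa_2)r(\kappa_3)+r(\kappa_3)r(\kappa_1)=-c^2\qquad\text{for }\kappa_1+\kappa_2+\kappa_3=0.\tag{22}$$
Put $v=r_{-1}$ and let $\kappa_3\to0$. This gives $v\,\partial_\kappa r=c^2-r^2$. If $v=0$, then $r=0$ and $c=0$, because $r$ is odd. Otherwise the coefficients $r_j$ are determined recursively, and $r$ is given by (8). For $6\alpha\in\mathbb Z$ these coefficients have the form required in (7).

Finally, $\mathcal D=v^{-1}D$ is a Hamiltonian derivation, so
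$$\Omega(\mathcal DF_1,F_2,F_3)+\Omega(F_1,\mathcal DF_2,F_3)+\Omega(F_1,F_2,\mathcal DF_3)=0.$$
The function $c\coth c\kappa$ satisfies (22). Hence $T=-c^2\Omega$, and the lemma is proved.

**Proof of Theorem 2**: By Lemmas 6 and 7, the Jacobi identity holds if and only if $r$ is as in Lemma 7 and $c^2\Omega+s^2\tau=0$ on $\mathcal M$.

On monomials $F_i\in\mathcal M$ we have $n_i\in1-2\alpha+\mathbb Z_{\geqslant0}$. The form $\Omega$ equals $n_2\xi_3-n_3\xi_2$ if $\sum n_i=0$, and zero otherwise. There are three cases.

* If $6\alpha-3\notin\mathbb Z_{\geqslant0}$, then $\sum n_i\neq0$, so $\Omega=0$.
* If $6\alpha=3$, then $\sum n_i=0$ forces all $n_i=0$, so again $\Omega=0$.
* If $6\alpha\in\{4,5,\dots\}$, the choice $n_1=n_2=1-2\alpha$ shows that $\Omega\neq0$.

Since $\tau\neq0$ only for $\beta=2$, where $\Omega=0$, the theorem follows.

## 9. Special values of the parameter $\beta$

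Recall that $v=\sum_{n\leqslant M}v_n\lambda^{2\alpha+n}$ with $v_M\neq0$.

**Theorem 3**: *(a) If $-\alpha\notin\mathbb Z_{\geqslant0}$, the tail of $P_{v,c}$ has rank $\max(M,0)$. The operator is local if and only if $M\leqslant0$, with two exceptions. For $\beta=\infty$ the condition is $M\leqslant2$. For $\beta=-1$ it is $M\leqslant2$ and $v_1=0$.*

*(b) For $c\neq0$, every entry of $P_{v,c}$ has finite order if and only if $M>1-3/\beta$.*

*(c) All $P_{v,0}$, together with $P_E$ for $\beta=1$, are mutually compatible. A structure with $c\neq0$ is compatible only with its own multiples.*

**Proof**: (a) The flow $K_n$ vanishes if $n=-\alpha$, and the other $K_n$ are independent. By (10), the rank of the tail is that of the Hankel matrix $(v_{n+l+1})$ with the row and column $n=-\alpha$ deleted. This deletion removes $v_1,v_2$ entirely for $\alpha=0$, and $v_2$ for $\alpha=-1$. In all other cases every $v_n$ with $n\geqslant1$ survives.

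(b) The operator $v^{-1}D$ raises the degree in $q$ by at most $1-3\alpha-M$. If this number is negative, only finitely many terms of (8) contribute to each entry.

Suppose it is nonnegative. We have $P^{00}=-\partial Q^{00}\partial$. The coefficient of $\partial^j$ in the $j$-th term of $Q^{00}$ is a nonzero multiple of
$$\big[q^{2-3\alpha}(q^{-\alpha}\theta\lambda/v)^j\big]_0.$$
Put $n=2-3\alpha+j(1-3\alpha-M)$, which is a positive integer. The coefficient of $B^{n-1}$ in this expression is $-jv_M^{-j}(n-1+2\alpha+M)$. It vanishes for at most one $j$, since otherwise $M=-1/2$. So $P^{00}$ has infinite order.

(c) The first claim follows from Theorem 2. By (8), every Hamiltonian structure satisfies $5r_{-1}r_3+r_1^2=0$. For a compatible pair $P_{v,c}$, $P_{\tilde v,\tilde c}$, polarization gives $(v\tilde r_1-\tilde vr_1)^2=0$. Hence $c^2/v^2=\tilde c^2/\tilde v^2$, and the two operators are proportional. This proves the theorem.

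**The known series.** Give $B^k$ the weight $k+1$. For $v=\lambda^{2\alpha-L}$ the entry $P^{jk}_{v,0}$ has weight $j+k+1-L$. By Theorem 1, for $\beta\neq1$ the local structure with index $L\geqslant0$ in [13] is therefore a multiple of this operator. The value $L=-1$ gives the tail $\alpha^2B_x\partial^{-1}B_x^T$ of a bracket of constant curvature. Formulas (9) and (10) give explicitly the structures announced in [13] for all $L<0$.

**Local structures of higher order.** By Theorem 3, local structures whose entries have finite order and which are not of hydrodynamic type exist in exactly two cases: $\beta=2$ with $M=0$, and $\beta=\infty$ with $M=2$. For instance, $\beta=2$ and $v=\lambda$ give
$$P^{00}=-\tfrac12(B\partial+\partial B)-\tfrac{c^2}{3}\partial^3.$$
Thus Kupershmidt's bracket acquires a Virasoro central term, while the chain itself remains dispersionless. This bracket resembles a limit of the Gelfand–Dickey brackets of complex order [6], [9]; we do not prove such an identification.

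**Nonlocal structures of higher order.** For $\beta=2,3,6$ the bracket of constant curvature ($M=1$) has a one-parameter deformation with the same tail and with entries of finite order. For every $\beta=-6/N$ the same is true of all brackets with $M>1+N/2$.

## 10. Conclusion and outlook

Theorems 1–3 replace the existence theorem of [13] by a complete list for every $\beta$. Only the single flow (1) is assumed to preserve the operator, and no bound on its order is imposed. Generically the list is one linear space of compatible first order brackets, with one additional local bracket for $\beta=1$. When $6/\beta$ is an integer not exceeding $3$, each of these brackets lies in a one-parameter family of higher order structures.

The classification concerns operators that are polynomial in the derivatives of the moments and have a finite tail in each degree. It does not cover more general nonlocalities or the two-sided Kupershmidt lattice. The condition $6/\beta\in\mathbb Z$ is invariant under both transformations $\beta\to-\beta$ and $\beta\to\beta/(\beta-1)$ of that lattice [13]. It is natural to ask how they act on the structures (8).

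## References

[1] M. Błaszak, B.M. Szablikowski, Classical $R$-matrix theory of dispersionless systems: I. (1+1)-dimension theory, J. Phys. A **35** (2002) 10325–10344. B.M. Szablikowski, M. Błaszak, Meromorphic Lax representations of (1+1)-dimensional multi-Hamiltonian dispersionless systems, arXiv:nlin/0510068.

[2] G. Carlet, P. Lorenzoni, A. Raimondo, Reductions of the dispersionless 2D Toda hierarchy and their Hamiltonian structures, arXiv:0910.1210.

[3] M. Casati, P. Lorenzoni, R. Vitolo, Three computational approaches to weakly nonlocal Poisson brackets, arXiv:1903.08204.

[4] A. De Sole, V.G. Kac, Non-local Poisson structures and applications to the theory of integrable systems, Jpn. J. Math. **8** (2013) 233–347.

[5] P.W. Doyle, Differential geometric Poisson bivectors in one space variable, J. Math. Phys. **34** (1993) 1314–1338.

[6] J.M. Figueroa-O'Farrill, J. Mas, E. Ramos, A one-parameter family of Hamiltonian structures for the KP hierarchy and a continuous deformation of the nonlinear $W_{\rm KP}$ algebra, arXiv:hep-th/9207092.

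[7] E. Frenkel, N. Reshetikhin, M.A. Semenov-Tian-Shansky, Drinfeld–Sokolov reduction for difference operators and deformations of $W$-algebras I, Comm. Math. Phys. **192** (1998) 605–629.

[8] J. Gibbons, P. Lorenzoni, A. Raimondo, Hamiltonian structure of reductions of the Benney system, arXiv:0802.1984.

[9] B. Khesin, F. Malikov, Universal Drinfeld–Sokolov reduction and matrices of complex size, Comm. Math. Phys. **175** (1996) 113–134.

[10] B.A. Kupershmidt, Deformations of integrable systems, Proc. Roy. Irish Acad. Sect. A **83** (1983) 45–74.

[11] L.-C. Li, Classical $r$-matrices and compatible Poisson structures for Lax equations on Poisson algebras, Comm. Math. Phys. **203** (1999) 573–592.

[12] A.Ya. Maltsev, S.P. Novikov, On the local systems Hamiltonian in the weakly nonlocal Poisson brackets, Physica D **156** (2001) 53–80.

[13] M.V. Pavlov, The Kupershmidt hydrodynamic chains and lattices, arXiv:nlin/0604049.

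[14] J.A. Sanders, J.P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations **147** (1998) 410–434.

[15] M.A. Semenov-Tian-Shansky, Dressing transformations and Poisson group actions, Publ. RIMS **21** (1985) 1237–1260.
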